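\documentclass[letterpaper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.25em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lipz}{\operatorname{Lip}_0}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
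\newcommand{\id}{\operatorname{Id}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lipschitz and linear numerical indices]{The gap between the Lipschitz and linear numerical indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz numerical index, numerical index with respect to an operator, spear operators, Lipschitz liftings, Lipschitz-free spaces}
\subjclass[2020]{Primary 47A12; Secondary 46B04, 46B20, 46B26, 46B80}


\begin{abstract}
Choi, Han and Jung proved that $n(X^*)\le n_L(X)\le n(X)$ for every real Banach space $X$, where $n$ is the numerical index and $n_L$ is the Lipschitz numerical index. We show that these are the only relations among the three constants: whenever $0\le a\le b\le c\le1$, some closed subspace $X$ of real $\ell_\infty$ satisfies
\[
n(X^*)=a,\qquad n_L(X)=b,\qquad n(X)=c.
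\]
This answers in the negative the question of Wang, Huang and Tan whether $n_L(X)=n(X)$ for all real spaces. We also construct a complex space with $n(X)=1$ and $n_L(X)=0$. In the positive direction, the equality $n_{L,G}(X,Y)=n_G(X,Y)$, known for separable real domains, is extended to every real domain with the isometric lifting property. In particular, it holds on all real Lipschitz-free spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

Banach spaces in this paper are nonzero, their scalar field $\K$ is $\R$ or $\C$, and $\T$ is the set of scalars of modulus one. The symbols $B_X$, $S_X$, $X^*$ and $\Lin(X,Y)$ have their usual meanings, and $\Lin(X)=\Lin(X,X)$. The Lipschitz maps $f\colon X\to Y$ with $f(0)=0$ form a Banach space $\Lipz(X,Y)$, normed by the best Lipschitz constant $\|f\|_L$.

The \emph{Lipschitz numerical radius} of $f\in\Lipz(X,X)$ is
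\[
\nu_L(f)=\sup\left\{\frac{|x^*(f(p)-f(q))|}{\|p-q\|}: p\ne q,\ x^*\in S_{X^*},\ x^*(p-q)=\|p-q\|\right\}.
\]
For $T\in\Lin(X)$ this is the classical numerical radius $\nu(T)$. The \emph{numerical index} and the \emph{Lipschitz numerical index} of $X$ are
\[
n(X)=\inf\{\nu(T):T\in S_{\Lin(X)}\}\quad\text{and}\quad
n_L(X)=\inf\{\nu_L(f):f\in S_{\Lipz(X,X)}\}.
\]
More generally, for $G\in S_{\Lin(X,Y)}$ and $f\in\Lipz(X,Y)$, one puts
\[
\nu_{L,G}(f)=\inf_{0<\delta<1}\sup\left\{\frac{|y^*(f(p)-f(q))|}{\|p-q\|}:
\begin{aligned}&p\ne q,\ y^*\in S_{Y^*},\\ &\Rea y^*(G(p-q))>(1-\delta)\|p-q\|\end{aligned}\right\}.
\]
The infimum of $\nu_{L,G}$ over $S_{\Lipz(X,Y)}$ is the index $n_{L,G}(X,Y)$ of \cite{CHJ}, and its infimum over $S_{\Lin(X,Y)}$ is the index $n_G(X,Y)$ studied in \cite{KMMPQ}. The choice $G=\id_X$ gives back $\nu_L$, $n_L(X)$ and $n(X)$; see \cite[Remark~1.2]{CHJ}. The operators $G$ with $n_G(X,Y)=1$ are the \emph{spear operators}.

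Clearly $n_L(X)\le n(X)$, and Wang, Huang and Tan \cite{WHT} asked whether equality always holds. For real scalars, they obtained it for lush spaces and for separable spaces with the Radon--Nikod\'ym property. P\'erez-Hern\'andez \cite{PH} proved it for all real separable spaces and all real dual spaces, and formulated the general real case as a conjecture. The strongest result so far is the comparison theorem of Choi, Han and Jung \cite[Theorems~7.2, 7.6 and~7.9]{CHJ}. It states that, for real spaces $X$, $Y$ and $G\in S_{\Lin(X,Y)}$,
\begin{equation}\label{eq:sandwich-G}
n_{G^*}(Y^*,X^*)\le n_{L,G}(X,Y)\le n_G(X,Y),
\end{equation}
and that the second inequality is an equality if $X$ is separable or if $Y$ is $1$-complemented in $Y^{**}$. For the identity operator, \eqref{eq:sandwich-G} reads
\begin{equation}\label{eq:sandwich}
n(X^*)\le n_L(X)\le n(X).
\end{equation}
The two outer terms can be different \cite{BKMW,Mar}, but no real space with $n_L(X)<n(X)$ appears to have been known.

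For complex scalars, the two-dimensional Hilbert space $H$ has $n_L(H)=0$ and $n(H)=\frac12$ \cite{PH}. On the other hand, Kadets, Mart\'in, Mer\'i and Werner \cite{KMMW} showed that complex lush spaces have Lipschitz numerical index one. Whether $n(X)=1$ always implies $n_L(X)=1$ is recorded as open in \cite[Section~1]{PH}.

\subsection{Main results}

The first theorem determines all possible values of the three terms in \eqref{eq:sandwich}, and it settles both questions above.

\begin{maintheorem}\label{thm:A}
\begin{enumerate}
\item Let $a,b,c\in[0,1]$. There exists a real Banach space $X$ with
\[
n(X^*)=a,\qquad n_L(X)=b,\qquad n(X)=c
\]
if and only if $a\le b\le c$.
\item Over either scalar field, there exists a Banach space $X$ with $n(X)=1$ and $n_L(X)=0$.
\end{enumerate}
All these spaces can be taken to be closed subspaces of $\ell_\infty$.
\end{maintheorem}

The necessity in part~(a) is \eqref{eq:sandwich}; the existence statements are new. They show that no further relation holds among the three terms of \eqref{eq:sandwich-G}, even for $G=\id_X$. They also show that a spear operator $G$ can have $n_{L,G}(X,Y)=0$. No set-theoretic assumption beyond ZFC is used.

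The examples are built from functions on the Cantor set with values in a finite-dimensional space $E$. At certain points the functions are allowed to jump, and each such point carries two jumps, the second being a small linear image of the first. An operator $R$ on $E$, applied pointwise, slightly violates this coupling. The error can be repaired by a map with small Lipschitz constant, so the Lipschitz numerical index still detects $R$. The couplings are chosen, however, so that every linear operator has an almost scalar diagonal part on a dense set. This forces the numerical index to be one.

Several ingredients have precedents. The repairing map uses the supremum formula from the Lipschitz lifting of Aharoni and Lindenstrauss \cite{AL}. Giving the twisted part of a space a small weight goes back to Kadets \cite{Kad}. Isolating the diagonal part of an operator by Rosenthal's lemma, and anticipating continuum many operators through countable data, are techniques from the theory of spaces with few operators; see Koszmider \cite{Kos} and Koszmider and Laustsen \cite{KL}. The value of $n(X^*)$ is adjusted at the end with the spaces of Mart\'in \cite{Mar}.

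Since equality in \eqref{eq:sandwich-G} does require some hypothesis, it is natural to look for a weaker one than separability of the domain. Let $\F(X)$ be the real Lipschitz-free space over $X$, and let $\beta_X\colon\F(X)\to X$ be the linearization of $\id_X$. Put
\[
\ell(X)=\inf\{\|U\|:U\in\Lin(X,\F(X)),\ \beta_XU=\id_X\},
\]
with $\inf\varnothing=\infty$. The \emph{isometric lifting property} of Godefroy and Kalton \cite{GK} asks for such a $U$ of norm one, so it implies $\ell(X)=1$.

\begin{maintheorem}\label{thm:B}
Let $X$ be a real Banach space with $\ell(X)=1$. Then
\[
n_{L,G}(X,Y)=n_G(X,Y)
\]
for every real Banach space $Y$ and every $G\in S_{\Lin(X,Y)}$. This applies whenever $X$ is $1$-complemented in an $\ell_1$-sum of Lipschitz-free spaces over arbitrary metric spaces.
\end{maintheorem}

Every separable real Banach space has the isometric lifting property \cite[Theorem~3.1]{GK}. Hence Theorem~\ref{thm:B} contains the separable cases of \cite{PH} and \cite{CHJ}. It also gives $n_L(\F(M))=n(\F(M))$ for every metric space $M$, including free spaces that are neither separable nor complemented in their biduals (Example~\ref{ex:free}).

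\section{Norm formulas and auxiliary results}\label{sec:prelim}

We compute numerical radii with the formula
\begin{equation}\label{eq:norm-formula}
\nu_{L,G}(f)=\lim_{\alpha\to0^+}\max_{\theta\in\T}\frac{\|G+\alpha\theta f\|_L-1}{\alpha}
=\inf_{\alpha>0}\max_{\theta\in\T}\frac{\|G+\alpha\theta f\|_L-1}{\alpha},
\end{equation}
valid for $G\in S_{\Lin(X,Y)}$ and $f\in\Lipz(X,Y)$ over both fields. The first equality is \cite[Corollary~2.2(a)]{CHJ}; for $G=\id_X$ see also \cite[Theorem~2.1]{WHT}. The second follows from convexity in $\alpha$.

If $f\in\Lipz(Z,Z)$, then the map $\tilde f(z,w)=(f(z),0)$ on $Z\oplus_\infty W$ has the same Lipschitz norm as $f$, and $\|\id+\alpha\theta\tilde f\|_L\le\max\{1,\|\id+\alpha\theta f\|_L\}$. By \eqref{eq:norm-formula}, we get
\begin{equation}\label{eq:summand}
n_L(Z\oplus_\infty W)\le n_L(Z)
\end{equation}
over both fields. Recall also that $n(E^*)=n(E)$ when $E$ is finite-dimensional. The remaining facts on numerical indices that we need are collected below.

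\begin{lemma}\label{lem:known}
\begin{enumerate}
\item \textup{(\cite{MP})} The numerical index of a $c_0$-, $\ell_1$- or $\ell_\infty$-sum is the infimum of the numerical indices of the summands. Moreover, $n(L_1(\lambda,Z))=n(Z)$ for every Banach space $Z$ and every probability measure $\lambda$.
\item \textup{(\cite[Section~4]{WHT})} For real spaces, $n_L(Z\oplus_\infty W)=\min\{n_L(Z),n_L(W)\}$.
\item \textup{(\cite[Proposition~2]{FMP})} Given a Banach space $(Z,\|\cdot\|)$ and $\eta>0$, there is $\delta>0$ such that $|n(Z,|\cdot|)-n(Z,\|\cdot\|)|<\eta$ for every norm with $\|\cdot\|\le|\cdot|\le(1+\delta)\|\cdot\|$.
\item \textup{(\cite{DMPW})} Every number in $[0,1]$ is the numerical index of a two-dimensional real space.
\item \textup{(\cite[Sections~3 and~4]{Mar})} For every $a\in[0,1]$, there is a closed subspace $Y_a$ of real $C[0,1]$ with $n(Y_a)=1$ and $n(Y_a^*)=a$.
\end{enumerate}
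\end{lemma}

We also use Rosenthal's disjointification lemma \cite{Ros}; see \cite[Lemma~I.4.1]{DU}.

\begin{lemma}\label{lem:rosenthal}
Let $(m_n)$ be a sequence of positive measures on a $\sigma$-algebra with uniformly bounded total masses. Let $(V_n)$ be pairwise disjoint measurable sets, and let $\tau>0$. Then there is an infinite set $N\subseteq\N$ such that
\[
\sum_{i\in N\setminus\{n\}}m_n(V_i)\le\tau\quad\text{for every }n\in N.
\]
\end{lemma}

\section{A space of functions with coupled jumps}\label{sec:construction}

In this section and the next, we fix a \emph{real or complex} finite-dimensional normed space $E$ and a number $0<\eps<1$. The identity of $E$ is denoted by $I$, and the operators $\lambda I$, $\lambda\in\K$, are called \emph{scalar}.

\subsection{The jump patterns}

Let $\Delta=\{0,1\}^{\N}$ with its usual metric. For $t\in\Delta$, let $W_n(t)$ be the cylinder of all points that agree with $t$ in the first $n$ coordinates. Any two cylinders are nested or disjoint.

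Fix a countable dense set $S\subseteq\Delta$, and enumerate the cylinders as $O_1,O_2,\ldots$. We choose recursively homeomorphic copies of the Cantor set
\[
K_k\subseteq O_k\setminus(S\cup K_1\cup\dots\cup K_{k-1})\qquad(k\in\N).
\]
This is possible because $O_k\setminus(K_1\cup\dots\cup K_{k-1})$ is open and contains a point of $S$, so removing $S$ leaves an uncountable Borel set. Thus the $K_k$ are pairwise disjoint compact sets of cardinality $\mathfrak c$, they miss $S$, and every nonempty open set contains one of them. Put
\[
\Gamma=\bigcup_{k\in\N}K_k\quad\text{and}\quad\eps_t=2^{-k}\eps\quad(t\in K_k).
\]

\begin{definition}
A \emph{kernel} is a family $\mu=(\mu_s)_{s\in S}$ of $\Lin(E)$-valued Borel measures on $\Delta$ such that $\sup_{s\in S}|\mu_s|(\Delta)<\infty$. Here $|\mu_s|$ is the variation with respect to the operator norm.
\end{definition}

For a bounded Borel function $x\colon\Delta\to E$, we write $\langle\mu_s,x\rangle\in E$ for its integral, so that $\langle\mu_s,\chi_Az\rangle=\mu_s(A)z$ for Borel sets $A$ and $z\in E$.

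A measure on $\Delta$ is determined by its values on the countably many cylinders. Hence there are only $\mathfrak c$ kernels. Each $K_k$ can be split into $\mathfrak c$ uncountable sets, so we may assign a kernel $\mu^t$ to every $t\in\Gamma$ in such a way that
\begin{equation}\label{eq:guess}
\{t\in K_k:\mu^t=\mu\}\ \text{is uncountable for every kernel $\mu$ and every $k\in\N$.}
\end{equation}

Now fix $t\in K_k$ and write $\mu=\mu^t$. We choose distinct points $s_n\in S$, pairwise disjoint clopen sets $V_n$, and operators $D_t,A_t\in\Lin(E)$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $s_n\to t$ and $\mu_{s_n}(\{s_n\})\to D_t$.
\item $s_n\in V_n\subseteq\Delta\setminus K_k$, $\diam V_n\to0$, and $|\mu_{s_n}|(V_n\setminus\{s_n\})\to0$.
\item If $D_t$ is scalar, then $A_t=0$. Otherwise $\|A_t\|=1$, the number $\kappa_t=\|A_tD_t-D_tA_t\|$ is positive, and
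\[
\sum_{i\ne n}|\mu_{s_n}|(V_i)\le\frac{\eps_t\kappa_t}{5}\quad\text{for every }n\in\N.
\]
\end{enumerate}
To obtain (P1), take distinct points of $S$ converging to $t$ and pass to a subsequence, using that $\Lin(E)$ is finite-dimensional. Each $s_n$ lies outside $K_k$ and is isolated among the points $s_i$, so sufficiently small cylinders around these points are disjoint and satisfy (P2). Finally, a nonscalar $D_t$ fails to commute with some norm-one operator $A_t$. Lemma~\ref{lem:rosenthal} then gives (P3) after we pass to a further subsequence, which preserves (P1) and (P2).

The sequences $(s_n)$ and $(V_n)$ depend on $t$; the point in question will always be clear from the context. Define
\[
P_t=\bigcup_{i\in\N}V_{3i+1},\qquad Q_t=\bigcup_{i\in\N}V_{3i+2},\qquad
B_t=\chi_{P_t}I+\eps_t\chi_{Q_t}A_t\colon\Delta\to\Lin(E).
\]
The clopen sets $V_n$ accumulate only at $t$. Therefore $\chi_{P_t}$, $\chi_{Q_t}$ and $B_t$ are locally constant on $\Delta\setminus\{t\}$. Moreover, $B_t(t)=0$, and $B_t$ takes exactly the values $0$, $I$ and $\eps_tA_t$ on every neighbourhood of $t$. For $z\in E$, we denote the function $s\mapsto B_t(s)z$ by $B_tz$; its supremum norm is $\|z\|$.

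\subsection{Definition and basic properties}

\begin{definition}\label{def:X}
Let $X(E,\eps)$ be the space of all $x\in\ell_\infty(\Delta,E)$ such that
\begin{itemize}
\item $x$ is continuous at every point of $\Delta\setminus\Gamma$, and
\item for every $t\in\Gamma$, there is $j_t(x)\in E$ such that $x-B_tj_t(x)$ is continuous at $t$.
\end{itemize}
It carries the supremum norm.
\end{definition}

For $t\notin\Gamma$, it is convenient to put $B_t=0$ and $j_t=0$. Until the end of Section~\ref{sec:indices}, we write $X=X(E,\eps)$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item $X$ is a Banach space, and each $j_t\colon X\to E$ is a well-defined linear operator of norm at most $2$. The space $X$ contains $C(\Delta,E)$ and all the functions $B_tz$, and it is stable under multiplication by $\chi_W$ for clopen $W$.
\item The linear span of $C(\Delta,E)$ and the functions $B_tz$ is dense in $X$. In particular, all elements of $X$ are Borel functions. Moreover, $(j_t(x))_{t\in\Gamma}\in c_0(\Gamma,E)$ for every $x\in X$.
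\item For $x\in X$, $t\in\Delta$ and $\eta>0$, the set $\{s:\|x(s)-x(t)\|<\eta\}$ has nonempty interior. Consequently, $X$ embeds isometrically into $\ell_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\in\Gamma$, the definition forces $j_t(x)=\lim_ix(s_{3i+1})-x(t)$. This proves the assertion about $j_t$. If a sequence $(x_n)$ in $X$ converges uniformly to $x$, then $(j_t(x_n))$ converges to some $z\in E$, and $x-B_tz$ is a uniform limit of functions that are continuous at $t$. Hence $X$ is closed in $\ell_\infty(\Delta,E)$. The other assertions follow from the definition, since $B_t$ is locally constant off $t$.

(b) Fix $x\in X$ and $\eta>0$. Every $t\in\Delta$ lies in a cylinder $W_t$ on which
\[
\|x(s)-x(t)-B_t(s)j_t(x)\|\le\eta.
\]
Taking a finite subcover and keeping its maximal members, we get a partition $W_{t_1},\ldots,W_{t_N}$ of $\Delta$. The function
\[
y=\sum_{i=1}^N\chi_{W_{t_i}}\bigl(x(t_i)+B_{t_i}j_{t_i}(x)\bigr)
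\]
satisfies $\|x-y\|\le\eta$, and it differs from $\sum_iB_{t_i}j_{t_i}(x)$ by a continuous function. This proves density. If $t\notin\{t_1,\ldots,t_N\}$, then $j_t(y)=0$, and so $\|j_t(x)\|\le2\eta$.

(c) For $t\notin\Gamma$, use continuity of $x$ at $t$. For $t\in\Gamma$, the set contains $V_{3i}$ for large $i$, because $B_t$ vanishes there. It follows that $\|x\|=\sup_{s\in S}\|x(s)\|$. Thus $X$ embeds isometrically into $\ell_\infty(S,E)$, and hence into $\ell_\infty$.
\end{proof}

\section{Numerical indices of the space}\label{sec:indices}

\subsection{Linear operators}

Let $T\in\Lin(X)$. Applying the Riesz representation theorem in coordinates, we find $\Lin(E)$-valued measures $\mu_s$ such that
\[
(Tx)(s)=\langle\mu_s,x\rangle\qquad(x\in C(\Delta,E),\ s\in S).
\]
Their variations are bounded by a multiple of $\|T\|$ that depends only on $E$. We call $\mu=(\mu_s)_{s\in S}$ the \emph{kernel of $T$}. It also describes the action of $T$ on all but countably many jump patterns.

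\begin{lemma}\label{lem:exceptional}
Let $T\in\Lin(X)$ have kernel $\mu$. There is a countable set $N_T\subseteq\Gamma$ such that
\[
\bigl(T(B_tz)\bigr)(s)=\langle\mu_s,B_tz\rangle\qquad(t\in\Gamma\setminus N_T,\ z\in E,\ s\in S).
\]
\end{lemma}

\begin{proof}
Fix $s\in S$, $z\in S_E$ and $e^*\in E^*$. The functional
\[
\Lambda(x)=e^*\bigl((Tx)(s)-\langle\mu_s,x\rangle\bigr)
\]
is bounded on $X$ and vanishes on $C(\Delta,E)$. Let $t_1,\ldots,t_N\in\Gamma$ be distinct, and take pairwise disjoint clopen neighbourhoods $U_1,\ldots,U_N$ of these points. Since $B_{t_i}z-\chi_{U_i}B_{t_i}z$ is continuous, suitable $\sigma_i\in\T$ give
\[
\sum_{i=1}^N|\Lambda(B_{t_i}z)|=\Lambda\left(\sum_{i=1}^N\sigma_i\chi_{U_i}B_{t_i}z\right)\le\|\Lambda\|.
\]
Hence $\Lambda(B_tz)\ne0$ for only countably many $t$. Now let $s$ run through $S$, and let $z$ and $e^*$ run through normalized bases of $E$ and $E^*$.
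\end{proof}

The next lemma is where the coupling of the two jumps is used.

\begin{lemma}\label{lem:rigidity}
Let $T\in\Lin(X)$ have kernel $\mu$. For every nonempty open set $O\subseteq\Delta$ and every $\eta>0$, there exist $s\in S\cap O$ and $\lambda\in\K$ such that
\[
\|\mu_s(\{s\})-\lambda I\|<\eta.
\]
\end{lemma}

\begin{proof}
Choose $k$ with $K_k\subseteq O$. By \eqref{eq:guess}, there is $t\in K_k\setminus N_T$ with $\mu^t=\mu$. In view of (P1), it suffices to show that $D_t$ is scalar. Suppose that it is not, and put $\tau=\eps_t\kappa_t/5>0$.

Fix $z\in B_E$, and let $y=T(B_tz)$, $u=y(t)$ and $w=j_t(y)$. Since $y\in X$, we have
\begin{equation}\label{eq:first-limit}
y(s_n)-B_t(s_n)w\to u.
\end{equation}
On the other hand, $B_t$ is constant on each $V_i$ and vanishes outside their union. Thus Lemma~\ref{lem:exceptional} gives
\[
y(s_n)=\sum_{i\in\N}\mu_{s_n}(V_i)B_t(s_i)z.
\]
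By (P1) and (P2), $\mu_{s_n}(V_n)\to D_t$. By (P3), the terms with $i\ne n$ have total norm at most $\tau$. Therefore
\begin{equation}\label{eq:second-limit}
\limsup_{n\to\infty}\|y(s_n)-D_tB_t(s_n)z\|\le\tau.
\end{equation}
Comparing \eqref{eq:first-limit} and \eqref{eq:second-limit} along the three residue classes modulo $3$, we obtain
\[
\|u\|\le\tau,\qquad\|u+w-D_tz\|\le\tau,\qquad\|u+\eps_tA_tw-\eps_tD_tA_tz\|\le\tau.
\]
Consequently,
\[
\eps_t\|A_tD_tz-D_tA_tz\|\le\eps_t\|A_t(D_tz-w)\|+\eps_t\|A_tw-D_tA_tz\|\le2\tau+2\tau.
\]
Taking the supremum over $z\in B_E$ yields $5\tau=\eps_t\kappa_t\le4\tau$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:linear}
$n(X)=1$.
\end{proposition}

\begin{proof}
Let $T\in S_{\Lin(X)}$ have kernel $\mu$, and let $\eta>0$. By Lemma~\ref{lem:structure}(c), there are $x\in B_X$, $e^*\in S_{E^*}$ and a nonempty open set $O$ such that
\[
\Rea e^*\bigl((Tx)(s)\bigr)>1-\eta\qquad(s\in O).
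\]
Take $s\in S\cap O$ and $\lambda\in\K$ as in Lemma~\ref{lem:rigidity}. Choose $e\in S_E$ with $e^*(e)=1$, and $\sigma\in\T$ with $\sigma\lambda=|\lambda|$. Define
\[
y_n=x+\chi_{W_n(s)}(\sigma e-x)\in B_X\quad\text{and}\quad y^*(y)=\overline\sigma\,e^*(y(s))\quad(y\in X).
\]
Then $\|y^*\|\le1$ and $y^*(y_n)=1$. Hence $\nu(T)\ge|e^*((Ty_n)(s))|$ for every $n$.

Since $s\notin\Gamma$, the function $x$ is continuous at $s$, and so $\|\chi_{W_n(s)}(x-x(s))\|\to0$. The functions $\chi_{W_n(s)}(\sigma e-x(s))$ are continuous, so $T$ acts on them through its kernel. It follows that
\[
(Ty_n)(s)\to(Tx)(s)+\mu_s(\{s\})\bigl(\sigma e-x(s)\bigr).
\]
As $\|\sigma e-x(s)\|\le2$, we conclude that
\[
\nu(T)\ge(1-\eta)+|\lambda|-\Rea\bigl(\lambda e^*(x(s))\bigr)-2\eta\ge1-3\eta.
\]
Letting $\eta\to0$ gives $\nu(T)=1$.
\end{proof}

\subsection{Lipschitz maps}

Let $d$ be the dimension of $E$ over $\R$. We first realize an arbitrary family of jumps on the sets $Q_t$, $t\in K_k$, in a Lipschitz way. The formula is adapted from \cite{AL}.

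\begin{lemma}\label{lem:AL}
For every $k\in\N$, there is a $2d$-Lipschitz map $L_k\colon c_0(K_k,E)\to\ell_\infty(\Delta,E)$ with $L_k(0)=0$ such that, for every $w=(w_t)_{t\in K_k}\in c_0(K_k,E)$,
\begin{enumerate}
\item $L_k(w)$ is continuous at every point of $\Delta\setminus K_k$;
\item $L_k(w)-\chi_{Q_t}w_t$ is continuous at $t$ for every $t\in K_k$.
\end{enumerate}
Here $c_0(K_k,E)$ is taken over $K_k$ as a discrete index set.
\end{lemma}

\begin{proof}
For nonnegative $v\in c_0(K_k,\R)$, put
\[
M(v)(s)=\sup_{r\in K_k}v_r\chi_{Q_r}(s)\qquad(s\in\Delta).
\]
Then $M(0)=0$, and $M$ is $1$-Lipschitz for the supremum norms. We claim that $M(v)$ has the scalar versions of properties (a) and (b). These properties survive uniform limits, so we may assume that $v$ is finitely supported.

If $t\notin K_k$, then each $\chi_{Q_r}$, $r\in K_k$, is constant near $t$, and hence so is $M(v)$. Suppose that $t\in K_k$. For $r\in K_k\setminus\{t\}$, the function $\chi_{Q_r}$ is constant near $t$, and it vanishes at $t$ because $Q_r\cap K_k=\varnothing$ by (P2). Thus $M(v)=v_t\chi_{Q_t}$ near $t$. This proves the claim.

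Let $(e_i,e_i^*)_{i=1}^d$ be an Auerbach basis of $E$ regarded as a real space, and write $v^i=(e_i^*(w_t))_{t\in K_k}$. The map
\[
L_k(w)=\sum_{i=1}^d\Bigl(M\bigl((v^i)^+\bigr)-M\bigl((v^i)^-\bigr)\Bigr)e_i
\]
has all the required properties.
\end{proof}

\begin{proposition}\label{prop:lipschitz}
Let $R\colon E\to E$ be an $\R$-linear map of norm one. Then
\[
n_L(X)\le\nu_L(R)+8d\eps.
\]
\end{proposition}

\begin{proof}
For $x\in X$ and $t\in\Gamma$, put
\[
w_t(x)=\eps_t(A_tR-RA_t)j_t(x).
\]
By Lemma~\ref{lem:structure}, the map $x\mapsto(w_t(x))_{t\in K_k}$ is $\R$-linear from $X$ into $c_0(K_k,E)$, with norm at most $4\cdot2^{-k}\eps$. Hence the series
\[
h(x)=\sum_{k\in\N}L_k\bigl((w_t(x))_{t\in K_k}\bigr)
\]
converges in $\ell_\infty(\Delta,E)$ for every $x$, and $\|h\|_L\le8d\eps$. Define
\[
f(x)=R\circ x+h(x)\qquad(x\in X).
\]

\emph{Step 1: $f$ maps $X$ into $X$.} Let $x\in X$. By Lemma~\ref{lem:AL}(a) and uniform convergence, $f(x)$ is continuous at every point outside $\Gamma$. Let $t\in\Gamma$ and $z=j_t(x)$. Since $t$ belongs to exactly one $K_k$, Lemma~\ref{lem:AL} shows that $h(x)-\chi_{Q_t}w_t(x)$ is continuous at $t$. The function $R\circ x-R\circ(B_tz)$ is also continuous at $t$. Moreover,
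\begin{align*}
R\circ(B_tz)+\chi_{Q_t}w_t(x)
&=\chi_{P_t}Rz+\eps_t\chi_{Q_t}RA_tz+\eps_t\chi_{Q_t}(A_tR-RA_t)z\\
&=B_t(Rz).
\end{align*}
Thus $f(x)-B_t(Rz)$ is continuous at $t$, which proves that $f(x)\in X$.

\emph{Step 2: the norm and the numerical radius of $f$.} Clearly $f\in\Lipz(X,X)$. The map $h$ vanishes on constant functions, so $\|f\|_L\ge\|R\|=1$. For $\alpha>0$ and $\theta\in\T$, a pointwise estimate on $\Delta$ gives
\[
\|\id_X+\alpha\theta f\|_L\le\|I+\alpha\theta R\|_L+8d\eps\alpha.
\]
By \eqref{eq:norm-formula}, $\nu_L(f)\le\nu_L(R)+8d\eps$. Since $n_L(X)\le\nu_L(f)/\|f\|_L$, the proof is complete.
\end{proof}

\subsection{The dual space}

Propositions~\ref{prop:linear} and~\ref{prop:lipschitz} already give spaces with $n_L(X)<n(X)$. To prescribe the exact value of $n_L$, we need a lower bound, which will come from the dual space through \eqref{eq:sandwich}.

For $t\in\Gamma$, let $E_t$ be $E\times E$ with the norm
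\[
\|(u,v)\|_t=\max\bigl\{\|u\|,\ \|v\|,\ \|u+\eps_tA_t(v-u)\|\bigr\},
\]
and define $q_t\colon X\to E_t$ by $q_tx=(x(t),x(t)+j_t(x))$. For $t\notin\Gamma$, let $E_t=E$, with its norm written $\|\cdot\|_t$, and let $q_tx=x(t)$. In both cases $q_t$ is onto, and the definition of $X$ gives
\begin{equation}\label{eq:fibre}
\|q_tx\|_t=\lim_{n\to\infty}\|\chi_{W_n(t)}x\|\qquad(x\in X).
\end{equation}
If $W$ is clopen, then $q_t(\chi_Wx)$ equals $q_tx$ for $t\in W$ and equals $0$ otherwise. Let $\mathcal M_c$ be the space of $E^*$-valued Borel measures on $\Delta$ that vanish on singletons, with the total variation norm.

\begin{lemma}\label{lem:dual}
The map
\[
\Phi\colon\mathcal M_c\oplus_1\Bigl[\bigoplus_{t\in\Delta}E_t^*\Bigr]_{\ell_1}\to X^*,\qquad
\Phi\bigl(m,(\xi_t)\bigr)(x)=\int_\Delta x\,dm+\sum_{t\in\Delta}\xi_t(q_tx),
\]
is a surjective linear isometry.
\end{lemma}

\begin{proof}
Clearly $\|\Phi\|\le1$. For $x^*\in X^*$ and a clopen set $W$, put $x^*_W(x)=x^*(\chi_Wx)$. Since $X$ has the supremum norm, we have
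\begin{equation}\label{eq:additive}
\|x^*\|=\sum_{i=1}^N\|x^*_{U_i}\|\quad\text{for every clopen partition $U_1,\ldots,U_N$ of $\Delta$.}
\end{equation}
In particular, $\|x^*_{W_n(t)}-x^*_{W_l(t)}\|=\|x^*_{W_n(t)}\|-\|x^*_{W_l(t)}\|$ for $n\le l$. Hence the norm limit
\[
\pi_tx^*=\lim_{n\to\infty}x^*_{W_n(t)}
\]
exists, and $\pi_t$ is a linear contraction on $X^*$. Since $|m|(W_n(t))\to0$ for $m\in\mathcal M_c$, we have
\begin{equation}\label{eq:atoms}
\pi_t\Phi\bigl(m,(\xi_r)\bigr)=\xi_t\circ q_t\qquad(t\in\Delta).
\end{equation}
Thus $\Phi(m,(\xi_r))=0$ forces every $\xi_t$ to vanish, and then $m=0$ by testing on $C(\Delta,E)$. So $\Phi$ is injective. It remains to show that every $x^*\in X^*$ has a preimage of norm at most $\|x^*\|$.

For all $n$, we have $(\pi_tx^*)(x)=(\pi_tx^*)(\chi_{W_n(t)}x)$. By \eqref{eq:fibre}, there is therefore $\xi_t\in E_t^*$ with $\pi_tx^*=\xi_t\circ q_t$ and $\|\xi_t\|\le\|\pi_tx^*\|$. Given a finite set $F\subseteq\Delta$, apply \eqref{eq:additive} to the cylinders $W_n(t)$, $t\in F$, and the complement of their union, and let $n\to\infty$. This gives
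\[
\Bigl\|x^*-\sum_{t\in F}\pi_tx^*\Bigr\|+\sum_{t\in F}\|\pi_tx^*\|=\|x^*\|.
\]
Consequently, $y^*=x^*-\sum_{t\in\Delta}\xi_t\circ q_t$ is well defined and
\[
\|y^*\|+\sum_{t\in\Delta}\|\xi_t\|\le\|x^*\|.
\]
Moreover, $\pi_ty^*=0$ for every $t$ by \eqref{eq:atoms}.

Let $m$ be the $E^*$-valued measure that represents $y^*$ on $C(\Delta,E)$. Then $\|m\|\le\|y^*\|$, and
\[
m(\{t\})(z)=\lim_{n\to\infty}y^*(\chi_{W_n(t)}z)=0\qquad(t\in\Delta,\ z\in E).
\]
Hence $m\in\mathcal M_c$. For $t\in\Gamma$ and $z\in E$, the functions $\chi_{\Delta\setminus W_n(t)}B_tz$ are continuous. Using $\pi_ty^*=0$ and dominated convergence, we obtain
\[
y^*(B_tz)=\lim_{n\to\infty}y^*\bigl(\chi_{\Delta\setminus W_n(t)}B_tz\bigr)=\int_\Delta B_tz\,dm.
\]
By Lemma~\ref{lem:structure}(b), $y^*(x)=\int_\Delta x\,dm$ for all $x\in X$. Thus $x^*=\Phi(m,(\xi_t))$, as required.
\end{proof}

\begin{proposition}\label{prop:dual}
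For every $\eta>0$, there is $\eps_0>0$, depending only on $E$ and $\eta$, such that $n(X^*)\ge n(E)-\eta$ whenever $\eps<\eps_0$.
\end{proposition}

\begin{proof}
Let $(\lambda_i)$ be a maximal family of mutually singular atomless Borel probability measures on $\Delta$. By the Radon--Nikod\'ym theorem, $\mathcal M_c$ is isometric to the $\ell_1$-sum of the spaces $L_1(\lambda_i,E^*)$. Lemma~\ref{lem:known}(a) gives $n(\mathcal M_c)=n(E^*)=n(E)$.

For $t\notin\Gamma$, we have $n(E_t^*)=n(E)$. For $t\in\Gamma$, we have
\[
\max\{\|u\|,\|v\|\}\le\|(u,v)\|_t\le(1+2\eps)\max\{\|u\|,\|v\|\}.
\]
Take $\delta$ from Lemma~\ref{lem:known}(c) for the space $E\oplus_\infty E$, whose numerical index is $n(E)$, and put $\eps_0=\delta/2$. If $\eps<\eps_0$, then $n(E_t^*)=n(E_t)\ge n(E)-\eta$ for all $t\in\Gamma$. The conclusion follows from Lemma~\ref{lem:dual} and Lemma~\ref{lem:known}(a).
\end{proof}

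\section{The range of the three indices}\label{sec:range}

Choosing $\eps$ small in Propositions~\ref{prop:linear}, \ref{prop:lipschitz} and~\ref{prop:dual}, and using Lemma~\ref{lem:structure}(c), we arrive at the following statement.

\begin{theorem}\label{thm:block}
Let $E$ be a finite-dimensional space over $\K$, let $R\colon E\to E$ be $\R$-linear of norm one, and let $\eta>0$. There is a closed subspace $Z$ of $\ell_\infty$ over $\K$ such that
\[
n(Z)=1,\qquad n_L(Z)\le\nu_L(R)+\eta,\qquad n(Z^*)\ge n(E)-\eta.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) The condition $a\le b\le c$ is necessary by \eqref{eq:sandwich}. Assume that it holds.

\emph{Step 1: there is a real space $X_b$ with $n(X_b)=1$ and $n(X_b^*)=n_L(X_b)=b$.} For $b=1$, take $X_b=\R$. For $b<1$, put $\eta_k=(1-b)/k$. By Lemma~\ref{lem:known}(d), there are two-dimensional real spaces $F_k$ with $n(F_k)=b+\eta_k$. By compactness, there are $R_k\in S_{\Lin(F_k)}$ with $\nu(R_k)=n(F_k)$. Theorem~\ref{thm:block}, applied to $F_k$, $R_k$ and $\eta_k$, gives spaces $Z_k$ with
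\[
n(Z_k)=1,\qquad n_L(Z_k)\le b+2\eta_k,\qquad n(Z_k^*)\ge b.
\]
Let $X_b$ be the $c_0$-sum of the $Z_k$. Its dual is the $\ell_1$-sum of the $Z_k^*$, so Lemma~\ref{lem:known}(a) gives $n(X_b)=1$ and $n(X_b^*)\ge b$. By \eqref{eq:sandwich} and \eqref{eq:summand},
\[
b\le n(X_b^*)\le n_L(X_b)\le\inf_kn_L(Z_k)\le b.
\]

\emph{Step 2: the other two values.} Let $Y_a$ be as in Lemma~\ref{lem:known}(e), and let $H_c$ be a two-dimensional real space with $n(H_c)=c$. Both spaces are separable, so $n_L(Y_a)=1$ and $n_L(H_c)=c$ by \cite[Theorem~2.1]{PH}, or by Theorem~\ref{thm:B}. Put
\[
X=Y_a\oplus_\infty X_b\oplus_\infty H_c.
\]
By Lemma~\ref{lem:known}(a) and~(b),
\begin{align*}
n(X^*)&=\min\{a,b,c\}=a,\\
n_L(X)&=\min\{1,b,c\}=b,\\
n(X)&=\min\{1,1,c\}=c.
\end{align*}

(b) In the real case, take $a=b=0$ and $c=1$ in part~(a). In the complex case, let $E$ be $\C^2$ with the Euclidean norm. As in \cite[Section~1]{PH}, consider the $\R$-linear isometry $R(z_1,z_2)=(\overline{z_2},-\overline{z_1})$. Since $Rz$ is orthogonal to $z$ for every $z$, we have $\nu_L(R)=0$. Theorem~\ref{thm:block} gives complex spaces $Z_k$ with $n(Z_k)=1$ and $n_L(Z_k)\le1/k$. Their $c_0$-sum $X$ has $n(X)=1$ by Lemma~\ref{lem:known}(a), and $n_L(X)=0$ by \eqref{eq:summand}.

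Finally, separable spaces and countable $c_0$-sums of subspaces of $\ell_\infty$ embed isometrically into $\ell_\infty$. This proves the last assertion.
\end{proof}

The real examples also show that numerical index one can be lost on a large family of separable subspaces.

\begin{corollary}\label{cor:separable}
There are a real Banach space $X$ with $n(X)=1$ and a family $\mathcal R$ of closed separable subspaces of $X$ such that
\begin{enumerate}
\item every separable subspace of $X$ is contained in a member of $\mathcal R$;
\item the closure of the union of an increasing sequence in $\mathcal R$ belongs to $\mathcal R$;
\item $n(Z)=0$ for every $Z\in\mathcal R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $X$ as in Theorem~\ref{thm:A}(b). Choose $f_k\in S_{\Lipz(X,X)}$ with $\nu_L(f_k)\to0$, and points $p_k,q_k$ with $\|f_k(p_k)-f_k(q_k)\|>\frac12\|p_k-q_k\|$. Let $\mathcal R$ consist of the closed separable subspaces that contain all these points and are invariant under every $f_k$. Properties (a) and (b) follow from the continuity of the $f_k$; for (a), enlarge the given subspace countably many times. If $Z\in\mathcal R$, then $\|f_k|_Z\|_L>\frac12$, and $\nu_L(f_k|_Z)\le\nu_L(f_k)$ by \eqref{eq:norm-formula}. Hence $n_L(Z)=0$, and $n(Z)=0$ by \cite[Theorem~2.1]{PH}.
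\end{proof}

\section{Domains with the lifting property}\label{sec:lifting}

From now on, the scalars are \emph{real}. For a pointed metric space $M$, let $\delta_M\colon M\to\F(M)$ be the canonical isometric embedding; its range has dense linear span. Every $f\in\Lipz(M,Y)$ has a unique linearization $T_f\in\Lin(\F(M),Y)$ with $T_f\circ\delta_M=f$, and $f\mapsto T_f$ is a linear isometry \cite{GK}. If $G\in\Lin(X,Y)$, then $T_G=G\beta_X$.

\subsection{Linearization through a lifting}

A lifting $U$ turns a Lipschitz map $f$ into the operator $T_fU$, but this operator may be much smaller than $f$. We avoid the loss by first magnifying $f$ around a well-chosen point. Magnification is also used in \cite{PH,CHJ}, after Gaussian smoothing. Here it is enough to differentiate one scalar function on a finite-dimensional subspace.

\begin{proposition}\label{prop:linearization}
Let $U\in\Lin(X,\F(X))$ satisfy $\beta_XU=\id_X$, let $f\in S_{\Lipz(X,Y)}$, and let $0<\eta<\frac13$. There is $T\in\Lin(X,Y)$ such that $\|T\|>1-3\eta$ and
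\[
\|G+\alpha T\|\le\|U\|\,\|G+\alpha f\|_L\qquad(G\in\Lin(X,Y),\ \alpha\in\R).
\]
\end{proposition}

\begin{proof}
Choose $p\ne q$ in $X$ and $y^*\in S_{Y^*}$ such that
\begin{equation}\label{eq:slope}
y^*(f(p)-f(q))>(1-\eta)\|p-q\|.
\end{equation}
Put $x=(p-q)/\|p-q\|$, and take $\gamma=\sum_{i=1}^Na_i\delta_X(x_i)$ with $\|Ux-\gamma\|<\eta$. Let $F$ be the linear span of $p,q,x_1,\ldots,x_N$, and let $\varphi=y^*\circ f|_F$. By Rademacher's theorem, $\varphi$ is differentiable almost everywhere on $F$.

There is a point of differentiability $u\in F$ with $d\varphi(u)(x)>1-\eta$. Indeed, otherwise Fubini's theorem and integration along lines parallel to $x$ would give
\[
\varphi(v+p-q)-\varphi(v)\le(1-\eta)\|p-q\|
\]
for almost every $v\in F$. By continuity this would hold for $v=q$, contrary to \eqref{eq:slope}.

For $g\in\Lipz(X,Y)$ and $r>0$, define
\[
g_r(v)=\frac{g(u+rv)-g(u)}{r}\qquad(v\in X).
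\]
The map $g\mapsto g_r$ is a linear isometry of $\Lipz(X,Y)$ that fixes every linear operator. As $r\to0^+$,
\[
y^*(T_{f_r}\gamma)=\sum_{i=1}^Na_i\frac{\varphi(u+rx_i)-\varphi(u)}{r}\to d\varphi(u)(\beta_X\gamma).
\]
The limit exceeds $1-2\eta$, because $\|d\varphi(u)\|\le1$ and $\|\beta_X\gamma-x\|<\eta$. Fix $r$ with $y^*(T_{f_r}\gamma)>1-2\eta$, and put $T=T_{f_r}U$. Since $\|T_{f_r}\|=1$, we have $\|T\|\ge y^*(Tx)>1-3\eta$. Finally,
\[
G+\alpha T=(G\beta_X+\alpha T_{f_r})U=T_{(G+\alpha f)_r}U,
\]
which gives the required inequality.
\end{proof}

\subsection{Equality of the indices}

The following permanence properties are standard; compare \cite[Section~2]{GK}. We give the short verifications.

\begin{lemma}\label{lem:permanence}
Every Lipschitz-free space $X=\F(M)$ satisfies $\ell(X)=1$. The condition $\ell(X)=1$ passes to $\ell_1$-sums and to $1$-complemented subspaces.
\end{lemma}

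\begin{proof}
Note that $\ell(X)\ge1$ always. If $X=\F(M)$, then the linearization $U$ of $\delta_X\circ\delta_M$ has norm one. Also, $\beta_XU$ fixes every $\delta_M(p)$, so it is the identity.

Let $X$ be the $\ell_1$-sum of spaces $X_i$, and let $U_i$ be linear right inverses of $\beta_{X_i}$ with $\|U_i\|\le1+\eta$. Let $J_i\colon\F(X_i)\to\F(X)$ be the linearization of $\delta_X|_{X_i}$. Then $U((x_i)_i)=\sum_iJ_iU_ix_i$ defines a right inverse of $\beta_X$ of norm at most $1+\eta$.

Finally, let $P$ be a norm-one projection from $X$ onto $Z$, and let $\widehat P\colon\F(X)\to\F(Z)$ be the linearization of $\delta_Z\circ P$. Then $\beta_Z\widehat P=P\beta_X$. Hence, for each right inverse $U$ of $\beta_X$, the operator $\widehat PU|_Z$ is a right inverse of $\beta_Z$ of norm at most $\|U\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only $n_G(X,Y)\le n_{L,G}(X,Y)$ needs proof. Fix $f\in S_{\Lipz(X,Y)}$, $\alpha>0$ and $0<\eta<\frac13$. Choose a linear right inverse $U$ of $\beta_X$ with $\|U\|\le1+\eta$, and let $T$ be given by Proposition~\ref{prop:linearization}. By \eqref{eq:norm-formula},
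\begin{align*}
(1-3\eta)\,n_G(X,Y)\le\nu_{L,G}(T)
&\le\frac{\max_\pm\|G\pm\alpha T\|-1}{\alpha}\\
&\le\frac{(1+\eta)\max_\pm\|G\pm\alpha f\|_L-1}{\alpha}.
\end{align*}
The two outer terms do not involve $T$. Letting first $\eta\to0$ and then $\alpha\to0$, we obtain $n_G(X,Y)\le\nu_{L,G}(f)$. Now take the infimum over $f$. The last assertion of the theorem follows from Lemma~\ref{lem:permanence}.
\end{proof}

\begin{example}\label{ex:free}
Let $\Lambda$ be an uncountable set, and let $X=\F(c_0(\Lambda))$. Then $X$ is nonseparable. It contains a complemented copy of $\F(c_0)$, and hence a complemented copy of $c_0$ by \cite[Theorem~3.1]{GK}. Since $c_0$ is not complemented in its bidual, neither is $X$. Thus the pair $(X,X)$ satisfies neither hypothesis of the equality theorem in \cite{CHJ}. Nevertheless, Theorem~\ref{thm:B} gives $n_{L,G}(X,X)=n_G(X,X)$ for every $G\in S_{\Lin(X)}$, and in particular $n_L(X)=n(X)$.
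\end{example}

\end{document}
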